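# Connectedness constraints can count: a short proof of undecidability in Euclidean spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kontchakov, Nenov, Pratt-Hartmann and Zakharyaschev proved that quantifier-free logics of regions with a connectedness predicate are undecidable over polyhedra in ℝⁿ (n ≥ 2) and over arbitrary regular closed sets in the plane. We replace their two reductions from Post's correspondence problem by one five-line formula describing a counter machine. The same proof covers arbitrary regular closed sets in ℝⁿ for n ≥ 3, the case they left open. An independent final section derives their complexity bounds for interior-connectedness from one explicit construction.

## 1. Results

A *region* of a topological space T is the closure of an open set. The regions form a Boolean algebra RC(T), ordered by inclusion, with a + b = a ∪ b and −a = T ∖ int a. The *polyhedra* RCP(ℝⁿ) form the subalgebra of RC(ℝⁿ) generated by the closed half-spaces.

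A *frame* is a pair (T, 𝒮), where 𝒮 is a subalgebra of RC(T). It is

- *Euclidean* if T is some ℝⁿ;
- *finitely decomposable* if each member of 𝒮 is a finite sum of connected members;
- *unicoherent* if T is connected and any two closed connected sets covering T have connected intersection.

Formulas of the language Bc are Boolean combinations of atoms σ = τ and c(τ), where σ and τ are Boolean terms and c(τ) says that τ is connected. The language Bc° has instead c°(τ), which says that the interior of τ is connected. Note that c°(τ) implies c(τ). Adding the *contact* atoms C(σ, τ), meaning σ ∩ τ ≠ ∅, gives the languages Cc and Cc°. Variables range over 𝒮.

### Previous results

The best results I know of are those of [1], announced in part in [2, 3].

1. Satisfiability for Bc, Cc and Cc° is r.e.-hard over RCP(ℝⁿ) for n ≥ 2. More generally, it is r.e.-hard over any class of unicoherent, finitely decomposable frames that contains some (ℝⁿ, 𝒮) with n ≥ 2 and 𝒮 ⊇ RCP(ℝⁿ).
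2. Satisfiability for all four languages is r.e.-hard over RC(ℝ²) and over RCP(ℝ²).
3. For n ≥ 3, satisfiability for Bc° is NP-complete over RC(ℝⁿ) and ExpTime-complete over RCP(ℝⁿ).

In [1], results 1 and 2 have separate reductions from Post's correspondence problem. The first relies on regions having finitely many components. The second is a six-stage construction of Jordan arcs inside triples of nested regions. Decidability of Bc, Cc and Cc° over RC(ℝⁿ), n ≥ 3, is left open there. I know of no later solution or simplification.

### What is new

**Theorem 1.**

**(a)** *Let 𝒦 be a class of frames, each of which is either Euclidean, or unicoherent and finitely decomposable. Suppose 𝒦 contains a frame (ℝⁿ, 𝒮) with n ≥ 2 and 𝒮 ⊇ RCP(ℝⁿ). Then satisfiability over 𝒦 is r.e.-hard for Bc, Cc and Cc°.*

**(b)** *Over every frame (ℝ², 𝒮) with 𝒮 ⊇ RCP(ℝ²), satisfiability for Bc° is also r.e.-hard.*

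This contains results 1 and 2, and it settles the open case RC(ℝⁿ), n ≥ 3.

The idea is as follows. A cyclic cover of space by four closed sets records an integer modulo 4. Since ℝⁿ is simply connected, the integer itself can be recovered. Two covers thus give two counters. A connected region on which a counter is 0 modulo 4 serves as a zero test, and one more connected region serves as the computation. Nothing has to be matched up, and it does not matter how wild the regions are.

Sections 2–5 prove Theorem 1, and Section 6 proves result 3. No lemma of [1] is assumed. Apart from elementary topology, Theorem 1 uses two classical facts.

- **Minsky [5].** It is r.e.-hard to decide whether a deterministic two-counter machine, started with empty counters, halts with empty counters.
- **Non-planarity of K₅, in van Kampen's form [6].** Under any continuous map of the graph K₅ into the plane, some two edges without a common vertex have intersecting images. This is needed only for part (b).

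Cyclic partitions into four regions, their component trees, and the two gadgets of Section 5 come from [1]. The new step is to read such covers as integer counters.

## 2. Heights

A *cyclic cover* of T consists of closed sets r_k (k ∈ ℤ₄) with union T, such that r_k ∩ r_{k+2} = ∅ for all k. *Heights* for it are locally constant functions h_k : r_k → ℤ such that

$$h_k\equiv k \pmod 4,\qquad |h_k-h_l|\le 1\ \text{ on } r_k\cap r_l .$$

**Lemma 2.** *A cyclic cover has heights if (a) T = ℝⁿ, or (b) T is unicoherent and each r_k has finitely many components.*

Part (b) is needed only for non-Euclidean frames.

*Proof.* (a) Let d_k(x) be the distance from x to r_k, or 1 if r_k is empty. Define a continuous map f : ℝⁿ → ℂ by

$$f=(d_2-d_0)+i\,(d_3-d_1).$$

On r_k we have Re(i^{−k} f) = d_{k+2} > 0, so f vanishes nowhere. Since ℝⁿ is simply connected, f = |f| e^{iπθ/2} for some continuous θ : ℝⁿ → ℝ.

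For x ∈ r_k, the same inequality says that θ(x) is at distance less than 1 from a unique integer h_k(x) ≡ k (mod 4). This integer is locally constant on r_k. On r_k ∩ r_l we have |h_k − h_l| < 2, as required.

(b) Form a finite graph with a vertex for each component of each r_k, joining two vertices when the components meet. It is connected because T is. Edges join components of r_k only to components of r_{k±1}. So the graph is bipartite, and no point lies in three of the components.

Take a spanning tree and delete one of its edges. This splits the vertices into two classes, whose unions are closed connected sets covering T. The intersection of these two sets is a disjoint union of non-empty closed sets, one for each edge of the graph between the classes. By unicoherence there is only one such edge. As this holds for every edge of the spanning tree, the graph is that tree.

Now give a root a height with the correct residue, and proceed outwards, adding or subtracting 1 along each edge as the residues dictate. ∎

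## 3. Counter graphs

Connectedness has no direction, and heights may be negative. We therefore need a machine with reversible moves and integer counters.

A *counter graph* G consists of

- a finite set Q of states, with subsets Q₁ and Q₂;
- two states *in*, *out* ∈ Q₁ ∩ Q₂;
- a set of *moves* (q, δ, q′), with q, q′ ∈ Q and δ ∈ {−1, 0, 1}².

A *configuration* is a pair (q, u) ∈ Q × ℤ² such that u_j = 0 whenever q ∈ Q_j. Configurations (q, u) and (q′, u′) are *adjacent* if they are equal, or if one of (q, u′ − u, q′) and (q′, u − u′, q) is a move. We call G *solvable* if a walk through adjacent configurations leads from (*in*, 0) to (*out*, 0).

**Lemma 3.** *Solvability of counter graphs is r.e.-hard.*

The proof combines the arithmetic coding of Minsky [5] and Conway [7] with Post's observation [8] that allowing a deterministic machine to run backwards does not affect halting.

*Proof.* Take a two-counter machine with instructions 0, …, N − 1, exactly one of which is "halt". Code instruction i with counter values x, y by the integer N·2^x·3^y + i. Translate each instruction i into *rules*, in which k ranges over ℤ and e ∈ {2, 3} is the prime of the counter concerned.

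- "Increment and go to j" gives Nk + i ↦ Nek + j.
- "If non-zero, decrement and go to j; otherwise go to l" gives Nek + i ↦ Nk + j, together with N(ek + r) + i ↦ N(ek + r) + l for 0 < r < e.

The left sides are disjoint arithmetic progressions. So the rules define a partial function g on ℤ, and g simulates the machine. Let m₀ and m₁ code the initial and halting instructions with empty counters.

Since g(m₁) is undefined, whenever g(m) is defined the orbit of m contains m₁ if and only if the orbit of g(m) does. Hence the machine halts with empty counters if and only if m₀ and m₁ are linked by rules applied in either direction.

We build G, at first allowing arbitrary vectors δ ∈ ℤ². Take a state A lying only in Q₂ and a state B lying only in Q₁. Their configurations are A_m = (A, (m, 0)) and B_m = (B, (0, m)). Add the moves (*in*, (m₀, 0), A) and (*out*, (m₁, 0), A).

Every rule has the form ak + b ↦ a′k + b′ with a, a′ > 0. For each rule, and also for the identity rule k ↦ k, add a new state L ∉ Q₁ ∪ Q₂ and the moves

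$$A\xrightarrow{(-b,\;b')}L,\qquad L\xrightarrow{(-a,\;a')}L,\qquad L\xrightarrow{(0,\,0)}B .$$

A walk that enters L from A_m and takes the loop a net k times has counters (m − b − ak, a′k + b′). It can leave for B exactly when m = ak + b. A walk that enters and leaves L on the same side has net loop count 0, because a, a′ ≠ 0, so it returns to its starting configuration.

Thus L links A_{ak+b} with B_{a′k+b′} for every k, and creates no other links. The identity rule links A_m with B_m. So G is solvable exactly when m₀ and m₁ are linked by the rules.

Finally, replace each long move by a chain of unit moves through new states outside Q₁ ∪ Q₂. A walk entering a chain either traverses it or returns with no net effect, so solvability is unchanged. ∎

## 4. The reduction

The *type* of a configuration (q, u) is (q, u mod 4). There are finitely many types. Call two types *adjacent* if they are the types of some two adjacent configurations. This relation is computable from the moves.

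Adjacency of two configurations depends only on their states and the difference of their counters, and −1, 0, 1 are distinct modulo 4. Therefore:

> (∗) If two configurations have adjacent types, and their counters differ by at most 1 in each coordinate, then they are adjacent.

We use variables $r^j_k$ and $z^j$ for j ∈ {1, 2} and k ∈ ℤ₄, and a variable $p_\tau$ for each type τ. Write $p_{in}$ and $p_{out}$ for the variables of the types of (*in*, 0) and (*out*, 0). Let φ_G be the conjunction of the following, over all j, k and all types τ = (q, α) and τ′:

$$
\begin{aligned}
&(1)\quad r^j_0+r^j_1+r^j_2+r^j_3=1,\qquad \neg C(r^j_k,\,r^j_{k+2});\\
&(2)\quad c(z^j),\qquad z^j\le r^j_0;\\
&(3)\quad p_\tau\le r^j_{\alpha_j},\qquad\text{and } p_\tau\le z^j \text{ if } q\in Q_j;\\
&(4)\quad \neg C(p_\tau,\,p_{\tau'})\quad\text{if } \tau,\tau' \text{ are not adjacent};\\
&(5)\quad c\big(\textstyle\sum_\tau p_\tau\big),\qquad p_{in}\ne0,\qquad p_{out}\neq 0 .
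\end{aligned}
$$

**Lemma 4.** *If φ_G is satisfiable over a Euclidean frame, or over a unicoherent finitely decomposable frame, then G is solvable.*

*Proof.* By (1) and Lemma 2, each of the two covers has heights $h^j_k$. By (2), $h^j_0$ is constant on $z^j$. Subtracting this multiple of 4 from all heights of the j-th cover, we may assume that $h^j_0=0$ on $z^j$.

For τ = (q, α) and $x\in p_\tau$, put

$$\kappa_\tau(x)=\big(q,\ (h^1_{\alpha_1}(x),\,h^2_{\alpha_2}(x))\big).$$

This is defined by (3), and it is locally constant on $p_\tau$. It is a configuration of type τ: if q ∈ Q_j, then α_j = 0 and $x\in z^j$, so its j-th counter is 0. If $x\in p_\tau\cap p_{\tau'}$, then $\kappa_\tau(x)$ and $\kappa_{\tau'}(x)$ are adjacent, by (4) and (∗).

Let P⁺ be the set of points x for which some $\kappa_\tau(x)$ is reachable from (*in*, 0). Let P⁻ be the set of points for which some $\kappa_\tau(x)$ is unreachable. Both are finite unions of closed sets, and they are disjoint by the adjacency just shown.

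By (5), their union $\sum_\tau p_\tau$ is connected, and P⁺ ⊇ $p_{in}$ is non-empty. So P⁻ is empty. Any point of $p_{out}$ now shows that (*out*, 0) is reachable. ∎

For the converse we use the square grid. Given a box [−R, R]² with R a positive integer, its *cells* are the closed unit grid squares inside it, together with the closure of its exterior.

**Lemma 5.** *If G is solvable, then φ_G is satisfied by unions of cells of some box, and the three regions required to be connected have connected interiors.*

*Proof.* Let (q(t), u(t)), 0 ≤ t ≤ ℓ, be a solving walk. Put u(t) = 0 for all other integers t, and choose an integer M exceeding all |u_j(t)|. Write [t, s] for the unit square with lower left corner (t, s) ∈ ℤ². Give it the two values

$$H_j(t,s)=\max\big(-m(s),\ \min(u_j(t),\,m(s))\big),\qquad\text{where } m(s)=\max(0,\,M-|s|).$$

Thus row 0 displays the counters of the walk, and they fade to zero above and below it. Define

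- $r^j_k$ as the union of the squares with H_j ≡ k (mod 4);
- $z^j$ as the union of the squares with H_j = 0;
- $p_\tau$ as the union of the squares [t, 0], 0 ≤ t ≤ ℓ, for which (q(t), u(t)) has type τ.

Both u_j and m change by at most 1 per step. So the values of H_j on touching squares differ by at most 1, which gives (1).

The region $z^j$ consists of two half-planes, namely the rows with |s| ≥ M, joined by the full columns with u_j(t) = 0. Its interior is connected, which gives (2).

Condition (3) holds because H_j(t, 0) = u_j(t). Condition (4) holds because [t, 0] meets [t′, 0] only if |t − t′| ≤ 1. The sum in (5) is a rectangle whose end squares lie in $p_{in}$ and $p_{out}$.

Finally, all but finitely many squares have H₁ = H₂ = 0 and belong to no $p_\tau$. So every region is a union of cells of one large box. ∎

Multiplying all regions by ℝⁿ⁻² preserves the Boolean operations and the predicates C, c and c°. Hence Lemmas 3–5 prove Theorem 1(a) for Cc.

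Let φ°_G be φ_G with c replaced by c°. It implies φ_G and holds in the model of Lemma 5. This proves Theorem 1(a) for Cc°.

## 5. Removing contact

Contact occurs in φ_G only in conjuncts ¬C(a, b). We replace these using two gadgets from [1], in which the x_i are fresh variables:

$$
\begin{aligned}
\mathrm{sep}(a,b):\quad & a\le x_1,\quad b\le x_2,\quad c(x_1),\quad c(x_2),\quad \neg c(x_1+x_2);\\[4pt]
\mathrm{sep}^\circ(a,b):\quad & a\le x_1,\quad b\le x_2,\quad c^\circ(x_1),\quad c^\circ(x_2),\quad x_i\neq0\ \ (1\le i\le 5),\\
& x_i\cdot x_j=0\ \ (i<j),\qquad c^\circ(x_i+x_j)\ \ (i<j,\ (i,j)\ne(1,2)).
\end{aligned}
$$

Call two plane regions *separated* if some closed polygonal disc contains one of them and is disjoint from the other.

**Lemma 6.** *In every space, sep(a, b) implies a ∩ b = ∅. In the plane, so does sep°(a, b). Conversely, if a and b are separated, both gadgets can be satisfied with polygons x_i.*

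*Proof.* The first claim holds because two connected sets that meet have connected union.

For the second, choose points v_i ∈ int x_i. For i < j and (i, j) ≠ (1, 2), join v_i to v_j by an arc γ_ij in the connected open set int(x_i + x_j). This set misses every other x_k, because x_k ≤ −(x_i + x_j). So arcs with disjoint index pairs are disjoint, and x₁ ∪ x₂ misses the compact set Γ = γ₃₄ ∪ γ₃₅ ∪ γ₄₅.

If x₁ met x₂, their union would be connected, and so would lie in one component of ℝ² ∖ Γ. An arc from v₁ to v₂ in that component would complete a drawing of K₅ contradicting van Kampen's theorem.

For the converse, let D be a separating disc. Let D′ be a slightly larger polygonal disc, with D ⊆ int D′, that still separates. Take x₁ and x₂ to be D and −D′, in the appropriate order. Cut the annulus between them into x₃, x₄, x₅ along three disjoint polygonal arcs joining its two boundary curves. Then x₁ and x₂ are disjoint, and every other pair shares a boundary segment. ∎

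**Lemma 7.** *If a and b are disjoint unions of cells of a box, then there are polygons with a = a₁ + ⋯ + a₅ and b = b₁ + ⋯ + b₅ such that every pair a_i, b_j is separated.*

*Proof.* Colour the square [t, s] by (t, s) mod 2, and give the exterior cell a fifth colour. Let a_i and b_i be the unions of the cells of colour i in a and in b.

Fix i and j. The cells of a_i and b_j, taken together, are pairwise disjoint. By symmetry, assume that the exterior cell is not in a_i. Start with a small polygonal disc D disjoint from all these cells, and absorb the squares of a_i one at a time, as follows.

The plane, or an open box, stays connected when finitely many disjoint closed polygonal discs inside it are removed. So a simple polygonal arc joins D to the next square, and otherwise avoids D and all cells of a_i and b_j. Add to D that square and a thin strip along the arc. The result is again a polygonal disc disjoint from the remaining cells.

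At the end, D contains a_i and misses b_j. ∎

**End of the proof of Theorem 1.** Replace each conjunct ¬C(a, b) of φ_G by

$$a=a_1+\dots+a_5\ \ \wedge\ \ b=b_1+\dots+b_5\ \ \wedge\ \bigwedge_{1\le i,j\le5}\mathrm{sep}(a_i,b_j),$$

using fresh variables throughout. By Lemma 6, the resulting Bc-formula implies φ_G. So by Lemma 4 it is satisfiable over 𝒦 only if G is solvable. If G is solvable, then by Lemmas 5–7 the formula is satisfiable over RCP(ℝ²), hence over every RCP(ℝⁿ) with n ≥ 2, and hence over 𝒦. This completes part (a).

The same replacement in φ°_G, with sep° in place of sep, proves part (b). ∎

## 6. The decidable cases

This section is independent of Sections 2–5.

A *hypergraph* (V, H) is a finite non-empty set V with a family H of non-empty subsets, called edges. A set S ⊆ V is *H-connected* if it cannot be split into two non-empty parts so that every edge contained in S lies within one part. We interpret Bc° over (V, H) by letting variables range over subsets of V and reading c° as H-connectedness.

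**Theorem 8.** *Let n ≥ 3 and let φ be a Bc°-formula.*

**(a)** *φ is satisfiable over RCP(ℝⁿ) if and only if it is satisfiable over a finite connected graph. This problem is ExpTime-complete.*

**(b)** *φ is satisfiable over RC(ℝⁿ) if and only if it is satisfiable over a hypergraph with V ∈ H. This problem is NP-complete.*

These finite models are the "quasi-saws" of [1, 3, 4] in different notation, and a polynomial size bound for (b) is in [3]. The simplification lies in their geometric realization. In [1] it is asserted for (a) and built by an infinite induction for (b). Here one explicit map does both.

### From regions to finite models

For (a), take a finite hyperplane arrangement defining all the polyhedra of a model. Let V be its set of n-dimensional cells, and join two cells when they share a facet. Deleting finitely many flats of codimension at least 2 from an open set does not affect whether it is connected. So a union of cells has connected interior exactly when it induces a connected subgraph. In particular, the whole graph is connected.

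For (b), let 𝒯 consist of 0, 1 and the values of all subterms of φ in a model. Call a point *generic* if it lies on the boundary of no member of 𝒯. Generic points are dense. Form V by choosing

- a generic point of σ ∖ τ for all σ, τ ∈ 𝒯 with σ ⊄ τ;
- two generic points in different components of int τ, for each τ ∈ 𝒯 with disconnected interior.

Let H consist of the non-empty sets V ∩ σ, where σ ∈ 𝒯 has connected interior. Then V ∈ H, and (V, H) has size polynomial in |φ|.

On 𝒯, the map τ ↦ V ∩ τ respects the Boolean operations, by genericity. It also preserves and reflects inclusion. If int τ is connected, then V ∩ τ is an edge or is empty. Otherwise, each edge V ∩ σ ⊆ V ∩ τ has σ ⊆ τ, and so lies in one component of int τ. The two points chosen for τ then show that V ∩ τ is not H-connected. So φ holds over (V, H).

### From finite models to regions

Let (V, H) be a connected graph, or a hypergraph with V ∈ H. A *partition* will mean a family of non-empty regions with sum 1 and pairwise products 0. We construct a partition (Y_v)_{v∈V} of ℝ³, polyhedral in the graph case, such that

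$$Y_S=\sum_{v\in S}Y_v\ \text{ has connected interior}\iff S\text{ is }H\text{-connected}.\tag{6}$$

Then S ↦ Y_S × ℝⁿ⁻³ is a Boolean embedding that carries models to models.

**Step 1: colour the line.** We first find a partition (X_v) of ℝ with the following property. For an open interval J, write col(J) = {v : X_v meets J}.

> (†) Every set col(J) is H-connected, and every edge is of the form col(J).

For a connected graph, take a walk traversing every edge. Cut ℝ into consecutive intervals, labelled by the successive vertices of the walk.

For a hypergraph, to *fill* a bounded interval from a finite list means to place a middle-thirds Cantor set on it and label the successive generations of gaps cyclically from the list. Any open interval meeting that Cantor set then contains gaps with every label. Fill (0, 1) from H, and then fill each gap labelled e from the vertices of e. Label the two outer rays with any vertex.

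In both cases let X_v be the closure of the union of the intervals labelled v. In the first case, the sets col(J) are the vertex sets of subwalks. In the second, col(J) is V if J meets the first Cantor set, and otherwise is an edge or a singleton; a gap labelled e has colour set e. So (†) holds.

**Step 2: list the required joins.** For each v and each two components of int X_v, choose points a_k < b_k, one in each component. The index k runs over a set of natural numbers, which is finite in the graph case.

For S ⊆ V, put X_S = ∑_{v∈S} X_v. Let G_S be the graph whose vertices are the components of int X_S, two being joined if one contains some a_k and the other contains b_k. Distinct components J, J′ are joined exactly when col(J) meets col(J′).

By (†), the sets col(J) of these components are H-connected and cover S, and each edge contained in S lies in one of them. Hence G_S is connected if and only if S is H-connected.

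**Step 3: make the joins.** Think of ℝ² × ℝ as layered by the colouring of ℝ. We bring levels a_k and b_k together over the square F_k = [4k, 4k+1] × [0, 1].

Let w_k(y) = max(0, 1 − dist(y, F_k)), using the maximum norm. These functions have disjoint, locally finite supports. Define

$$\pi(y,t)=\Big(y,\ \ t-\sum_k w_k(y)\cdot\operatorname{length}\big([a_k,b_k]\cap(-\infty,t]\big)\Big).$$

This map is continuous and proper. It flattens each box F_k × [a_k, b_k] onto the *window* F_k × {a_k}. It maps the complement of the boxes bijectively, hence homeomorphically, onto the complement O of the windows. The set O is open and dense.

Let η : O → ℝ be the last coordinate of the inverse map. It is continuous, open and onto. Put

$$Y_v=\text{the closure of }\eta^{-1}(\operatorname{int}X_v).$$

These regions form a partition of ℝ³. In the graph case they are polyhedra, being finite unions of layers bounded by graphs of piecewise linear functions with finitely many pieces.

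The set O ∩ int Y_S is the disjoint union of the open *sheets* η⁻¹(J), where J is a vertex of G_S. Each sheet is homeomorphic to ℝ² × J minus the boxes. It is connected, because its horizontal slices are connected and all meet a vertical line that avoids the boxes.

It remains to examine a window point x = (y, a_k).

- Suppose y ∈ int F_k. Near x, the function η takes values just below a_k under the window, and just above b_k over it. So x ∈ int Y_S exactly when a_k, b_k ∈ X_S. In that case a small cube around x joins the sheets of a_k and b_k, and meets no other sheet.
- Suppose y ∈ ∂F_k. Then η takes every value in [a_k, b_k] arbitrarily near x. So if x ∈ int Y_S, this whole interval lies in one component J of int X_S. Since π is proper, a small neighbourhood of x meets only the sheet of J.

The sheets are therefore dense in int Y_S, and are joined within it exactly along the edges of G_S. So int Y_S is connected if and only if G_S is. This proves (6), and with it both equivalences of Theorem 8.

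### Complexity

In (b), one can guess a model of polynomial size and check it in polynomial time. NP-hardness holds already for formulas τ ≠ 0.

For (a) we use, as [1] does, the following results of [4] about abstract spaces: Bc-satisfiability over the regular closed algebras of connected spaces is ExpTime-complete, and every satisfiable Bc-formula has a model on a finite space. Adding the conjunct c(1) keeps that finite space connected.

With c read as c°, this problem is satisfiability over finite connected graphs. Indeed, in a finite space the atoms of RC(T) are connected, being closures of minimal non-empty open sets. So a region is connected exactly when its atoms induce a connected subgraph of their contact graph. Conversely, a connected graph can be viewed as a one-dimensional complex, with each vertex represented by itself together with its closed half-edges. This completes the proof of Theorem 8. ∎
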